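\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathscr{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title[Periodic orbits and the bifurcation set]{Periodic orbits, horseshoes and the dimension identity for the $\beta$-transformation with a hole at $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta>1$ and $0<t<1$, let $K_\beta(t)$ consist of the points of $[0,1)$ whose orbits under $x\mapsto\beta x\bmod 1$ avoid $[0,t)$, and let $\EE_\beta$ be the bifurcation set of this family of sets. Confirming a conjecture of Kalle, Kong, Langeveld and Li, Allaart and Kong proved that
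\[
\dim_H\big(\EE_\beta\cap[t,1]\big)=\dim_H K_\beta(t).
\]
We give a short elementary proof which treats all $\beta$ and $t$ at once. It compares both sides with the growth rate of the number of periodic points in $\EE_\beta\cap[t,1]$. Beyond basic properties of dimension, the only result we quote is the dimension formula for a self-similar Cantor set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $\beta>1$, and let $T_\beta(x):=\beta x\bmod 1$ for $x\in[0,1)$. The {\em survivor set} for the hole $[0,t)$ is
\[
K_\beta(t):=\{x\in[0,1): T_\beta^n(x)\geq t\ \forall n\geq 0\}.
\]
It shrinks as $t$ grows, and the parameters at which it changes form the {\em bifurcation set}
\[
\EE_\beta:=\{t\in[0,1): K_\beta(t')\neq K_\beta(t)\ \forall t'>t\}.
\]

The study of these sets goes back to Urba\'nski \cite{U86,U87}, who found that for the doubling map, $K_2(t)$ and $\EE_2\cap[t,1]$ have equal Hausdorff dimension. Carminati and Tiozzo \cite{CT} later gave an elementary proof for integer bases. Kalle {\em et al.}~\cite{KKLL} conjectured the same equality for every $\beta\in(1,2]$, and Baker and Kong \cite{BK} verified it for the multinacci numbers. The general case was settled by Allaart and Kong \cite[Theorem 1.1]{AK}.

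\begin{theorem}[Allaart and Kong]\label{thm:main}
For every $\beta>1$ and every $t\in(0,1)$,
\[
\dim_H\big(\EE_\beta\cap[t,1]\big)=\dim_H K_\beta(t).
\]
\end{theorem}

The aim of this note is to give a short proof of Theorem \ref{thm:main}. We connect the parameter set with the dynamical one through the sets of periodic points
\[
P_n:=\{p\in\EE_\beta\cap[t,1]: T_\beta^n(p)=p\},\qquad n\geq 1,
\]
where $n$ need not be the least period. The argument also yields the following formula, in which $\dim_B$ is the box dimension. (The empty set is given dimension $0$ throughout.)

\begin{theorem}\label{thm:growth}
For every $\beta>1$ and every $t\in(0,1)$,
\[
\dim_H K_\beta(t)=\dim_B K_\beta(t)=\limsup_{n\to\infty}\frac{\log(1+\#P_n)}{n\log\beta}.
\]
\end{theorem}

\subsection{Connection with earlier proofs}

The proofs in \cite{CT,BK,AK} share a plan. One takes $t'$ slightly larger than $t$, and moves a large part of $K_\beta(t')$ into $\EE_\beta\cap[t,1]$ by putting a small word in front of its digit sequences. One then lets $t'\searrow t$, using the continuity of $t\mapsto\dim_H K_\beta(t)$, which for general $\beta$ comes from the work of Raith \cite{R}. The obstacle for non-integer $\beta$ is that the new sequences need not be admissible. In \cite{BK,AK} it is overcome by finding transitive subshifts of full entropy. In \cite{AK}, which contains the only proof for all $\beta$ known to us, this requires a classification of the bases by Farey words and renormalization, with a separate analysis of each class. That analysis also gives results on transitivity and entropy plateaus, which we do not reprove.

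We keep the device of a small prefix, but obtain admissibility from the pigeonhole principle. The branches of $T_\beta^n$ have at most $n+1$ different images, and branches that have a common image and each have a fixed point can be composed freely. The factor $n+1$ does not affect exponential growth rates. As a result we need no transitivity, no classification of bases, no continuity of the dimension, and no formula relating dimension to entropy.

\subsection{Connection with horseshoes and Lyndon words}

Several of our steps adapt classical ideas. The description of the branch images is standard; see Parry \cite{P} and Hofbauer \cite{Ho}. Capturing almost all of the entropy in a horseshoe is the method of Misiurewicz and Szlenk \cite{MS} and of Katok \cite{K}, and Moreira \cite{M} used full shifts on blocks to prove a dimension identity for the Markov and Lagrange spectra. Lemma \ref{lem:closing} is a geometric counterpart of Duval's description of the prefixes of Lyndon words \cite{D}; compare the periodic approximations in \cite[Section 3]{KKLL}. The factorization that follows it is modelled on the theorem of Chen, Fox and Lyndon \cite{CFL} and the associated product formula. Finally, the first time at which an orbit drops below its starting point is used in \cite{CT,BK} to describe the gaps of the bifurcation set. We prove everything we need from this list directly.

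\subsection{Organization of the paper}

Sections \ref{sec:prelim} and \ref{sec:E} collect standard facts. In Section \ref{sec:key} we state two estimates and deduce Theorems \ref{thm:main} and \ref{thm:growth} from them. The estimates are proved in Sections \ref{sec:horseshoe} and \ref{sec:factor}.

\section{Preliminaries}\label{sec:prelim}

From now on $\beta>1$ is fixed and $T:=T_\beta$. The {\em digits} of $x\in[0,1)$ are the numbers $\lfloor\beta T^{j-1}x\rfloor$, $j\geq1$. They belong to $A:=\{0,1,\dots,\lceil\beta\rceil-1\}$. For a word $\bw\in A^n$, of length $|\bw|=n\geq0$, let $C_\bw$ be the set of points whose first $n$ digits form $\bw$. The nonempty sets of this form are the {\em $n$-cylinders}. They partition $[0,1)$.

\begin{lemma}\label{lem:cylinder}
Put $r_0:=1$ and $r_{k+1}:=\beta r_k\bmod 1$. Every $n$-cylinder $C$ is an interval $[a,a')$ on which $T^nx=\beta^n(x-a)$, and $T^n(C)=[0,r_k)$ for some $0\leq k\leq n$.
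\end{lemma}

\begin{proof}
This is clear for $n=0$. Suppose it holds for an $n$-cylinder $C_\bw$ with image $[0,r_k)$, and let $d$ be a digit with $C_{\bw d}\neq\emptyset$. Then $C_{\bw d}$ is the subinterval of $C_\bw$ that $T^n$ maps onto $[0,r_k)\cap[d/\beta,(d+1)/\beta)$. On the latter interval $Ty=\beta y-d$, with image $[0,\min\{1,\beta r_k-d\})$. This minimum is positive, so it equals $r_0$ or $r_{k+1}$.
\end{proof}

In particular, an $n$-cylinder $C$ has length at most $\beta^{-n}$. Since $C$ lies in a $j$-cylinder for each $j\leq n$, we also have
\begin{equation}\label{eq:affine}
T^jx-T^jy=\beta^j(x-y)\qquad\forall\,x,y\in C,\quad 0\leq j\leq n.
\end{equation}
Consequently,
\begin{equation}\label{eq:monotone}
x\mapsto T^jx-x\quad\text{is continuous and strictly increasing on $C$ for $1\leq j\leq n$}.
\end{equation}

We use the simplest case of the dimension formula for self-similar sets (see \cite{Hu}).

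\begin{lemma}\label{lem:self-similar}
Let $J$ be a compact interval, let $k\geq2$, and let $f_1,\dots,f_k:J\to J$ be affine maps with a common slope $c\in(0,1)$ and pairwise disjoint images. Then there is a nonempty compact set $\Lambda\subseteq J$ with $\Lambda=\bigcup_{i=1}^k f_i(\Lambda)$, and $\dim_H\Lambda=\log k/\log(1/c)$.
\end{lemma}

\section{Description of the bifurcation set $\EE_\beta$}\label{sec:E}

The points of $\EE_\beta$ are those that are minimal in their own orbits. This is well known \cite{U86,KKLL,AK}, and we include the short proof.

\begin{lemma}\label{lem:E}
We have $\EE_\beta=\{t\in[0,1): T^nt\geq t\ \forall n\geq0\}$. Hence $\EE_\beta\cap[t,1]\subseteq K_\beta(t)$ for every $t$.
\end{lemma}

\begin{proof}
If $T^nt\geq t$ for all $n$, then $t\in K_\beta(t)\setminus K_\beta(t')$ whenever $t'>t$, so $t\in\EE_\beta$. Suppose instead that $T^nt<t$ for some $n$. By Lemma \ref{lem:cylinder} the map $T^n$ is right-continuous, so it sends some interval $[t,t')$ with $t'>t$ into $[0,t)$. An orbit that avoids $[0,t)$ must then avoid $[t,t')$ too. Thus $K_\beta(t')=K_\beta(t)$, and $t\notin\EE_\beta$.
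\end{proof}

\section{The key estimates}\label{sec:key}

For the rest of the paper we fix $t\in(0,1)$ and set
\[
s:=\dim_H\big(\EE_\beta\cap[t,1]\big),\qquad \cL:=\{\bv: C_\bv\cap K_\beta(t)\neq\emptyset\}.
\]
The first estimate below bounds the number of periodic points in terms of $s$. The second bounds the number of words in $\cL$ in terms of the periodic points.

\begin{theorem}\label{thm:key}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item For every $n\geq1$, we have $\#P_n\leq(n+1)(\beta^{ns}+1)$.
\item If $0<z<1$ and $\sum_{n\geq1}\#P_n\,z^n<\infty$, then $\sum_{\bv\in\cL}z^{|\bv|}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:growth}, assuming Theorem \ref{thm:key}]
Let $\rho\geq0$ be the upper limit in Theorem \ref{thm:growth}. By (i), $\rho\leq s$. For any $\delta>\rho$, part (ii) applies with $z=\beta^{-\delta}$ and shows that $K_\beta(t)$ meets only $O(\beta^{\delta n})$ of the $n$-cylinders. These have length at most $\beta^{-n}$, so $\overline{\dim}_B K_\beta(t)\leq\delta$. Letting $\delta\searrow\rho$ and using Lemma \ref{lem:E}, we obtain
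\[
\rho\leq\dim_H\big(\EE_\beta\cap[t,1]\big)\leq\dim_H K_\beta(t)\leq\underline{\dim}_B K_\beta(t)\leq\overline{\dim}_B K_\beta(t)\leq\rho.\qedhere
\]
\end{proof}

\section{Horseshoes: Proof of Theorem \ref{thm:key} (i)}\label{sec:horseshoe}

In the cylinder of a point of $P_n$, an orbit segment of $n$ steps is lowest at one of its two ends.

\begin{lemma}\label{lem:ends}
If $y$ lies in the same $n$-cylinder as a point $p\in P_n$, then
\[
T^jy\geq\min\{y,T^ny\}\qquad\forall\,0\leq j\leq n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:affine} and Lemma \ref{lem:E},
\[
T^jy=T^jp+\beta^j(y-p)\geq p+\beta^j(y-p).
\]
The right side is monotone in $j$. It equals $y$ for $j=0$, and it equals $T^ny$ for $j=n$ because $T^np=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key} (i)]
By \eqref{eq:monotone}, an $n$-cylinder contains at most one point of $P_n$. Sort the points of $P_n$ into classes according to the image of their $n$-cylinder under $T^n$. By Lemma \ref{lem:cylinder} there are at most $n+1$ classes. Let $p_0<p_1<\dots<p_k$ be one class, with cylinders $C_0,C_1,\dots,C_k$ and common image $[0,r)$. It suffices to show that $k\leq\beta^{ns}$, and we may assume $k\geq2$.

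Since $p_i=T^np_i\in[0,r)$ for each $i$, the interval $J:=[p_0,p_k]$ lies in $[0,r)$. The inverse of $T^n:C_i\to[0,r)$ is
\[
f_i(y):=p_i+\beta^{-n}(y-p_i).
\]
This map contracts towards $p_i\in J$, so $f_i(J)\subseteq J\cap C_i$. Apply Lemma \ref{lem:self-similar} to $f_1,\dots,f_k$, leaving out $f_0$. We get a set $\Lambda\subseteq J$ with
\[
\Lambda\subseteq C_1\cup\dots\cup C_k,\qquad T^n(\Lambda)=\Lambda,\qquad \dim_H\Lambda=\frac{\log k}{n\log\beta}.
\]

We claim that $f_0(\Lambda)\subseteq\EE_\beta\cap[t,1]$. Let $x\in f_0(\Lambda)$. Then $x\in J\cap C_0$, so $x\geq p_0\geq t$. For $m\geq1$ the point $T^{mn}x$ belongs to $\Lambda$, which lies to the right of $C_0$. Thus, for every $m\geq0$, the point $T^{mn}x$ is at least $x$ and lies in one of $C_0,\dots,C_k$. Lemma \ref{lem:ends} now gives
\[
T^{mn+j}x\geq\min\{T^{mn}x,\,T^{(m+1)n}x\}\geq x\qquad\forall\,m\geq0,\quad 0\leq j\leq n.
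\]
So $x\in\EE_\beta$ by Lemma \ref{lem:E}, as claimed. Therefore $s\geq\dim_H f_0(\Lambda)=\log k/(n\log\beta)$, that is, $k\leq\beta^{ns}$.
\end{proof}

\section{Factorization of orbits: Proof of Theorem \ref{thm:key} (ii)}\label{sec:factor}

We first count the orbit segments that never drop below their starting point. Let $\cU$ be the set of words $\bu$, including the empty word, for which $C_\bu$ contains a point $x\geq t$ with $T^jx\geq x$ for all $0\leq j\leq|\bu|$.

\begin{lemma}\label{lem:closing}
If $\bu\in\cU$ has length $n$, then $C_\bu$ contains a point of $\{t\}\cup P_1\cup\dots\cup P_n$.
\end{lemma}

\begin{proof}
Let $x$ be as in the definition of $\cU$, and let $a$ be the left endpoint of $C_\bu$. Assume $t\notin C_\bu$. Then $n\geq1$ and $t<a\leq x$. The function
\[
g(y):=\min_{1\leq j\leq n}(T^jy-y)
\]
is continuous on $[a,x]$ by \eqref{eq:monotone}. We have $g(x)\geq0$, while $g(a)<0$ because $T^na=0$. Hence $g(p)=0$ for some $p\in[a,x]$. This means that $T^jp=p$ for some $1\leq j\leq n$, and that none of the points $Tp,\dots,T^np$ is below $p$. These points make up the whole orbit of $p$. Since $p>t$, Lemma \ref{lem:E} gives $p\in P_j$.
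\end{proof}

A general orbit segment is now cut at the times when it reaches a new minimum. The point is that the order of the resulting blocks can be recovered from the blocks themselves.

\begin{proof}[Proof of Theorem \ref{thm:key} (ii)]
Since the $n$-cylinders are disjoint, Lemma \ref{lem:closing} shows that $\cU$ has at most $1+\#P_1+\dots+\#P_n$ words of length $n$. Therefore
\[
S:=\sum_{\bu\in\cU}z^{|\bu|}\leq\frac{1}{1-z}\Big(1+\sum_{j\geq1}\#P_j\,z^j\Big)<\infty.
\]

For a word $\bw$ of length $n\geq1$, let
\[
D_\bw:=\{x\in C_\bw\cap[t,1): T^jx\geq x\ \text{for $1\leq j<n$, and}\ T^nx<x\},
\]
and put $\cW:=\{\bw: D_\bw\neq\emptyset\}$. By \eqref{eq:monotone}, each $D_\bw$ is an intersection of intervals, hence an interval. These intervals are pairwise disjoint: a point $x\in D_\bw$ determines $|\bw|$, as the first $n$ with $T^nx<x$, and so it determines $\bw$. We may thus order $\cW$ linearly, writing $\bw>\bw'$ if $D_\bw$ lies to the right of $D_{\bw'}$. Deleting the last digit of a word in $\cW$ leaves a word in $\cU$, so
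\begin{equation}\label{eq:W}
\sum_{\bw\in\cW}z^{|\bw|}\leq\lceil\beta\rceil\,S<\infty.
\end{equation}

Let $\bv\in\cL$ have length $N$, and choose $x\in C_\bv\cap K_\beta(t)$. Let $0=n_0<n_1<\dots<n_m$ be the times $n\leq N$ at which $T^nx$ is strictly smaller than all earlier points of the orbit, and put $x_i:=T^{n_i}x$. Then $x_0>x_1>\dots>x_m\geq t$. Cutting $\bv$ after positions $n_1,\dots,n_m$ gives
\[
\bv=\bw_1\bw_2\cdots\bw_m\bu,
\]
where $m$ may be $0$ and $\bu$ may be empty. From time $n_{i-1}$ on, the orbit first drops below $x_{i-1}$ at time $n_i$, so $x_{i-1}\in D_{\bw_i}$. From time $n_m$ to time $N$ it does not drop below $x_m$, so $\bu\in\cU$. As the points $x_i$ decrease, we have $\bw_1\geq\bw_2\geq\dots\geq\bw_m$ in $\cW$.

It follows that $\bv$ is determined by $\bu$ together with the number of times each word of $\cW$ occurs in the list $\bw_1,\dots,\bw_m$. Hence
\[
\sum_{\bv\in\cL}z^{|\bv|}\leq S\prod_{\bw\in\cW}\big(1+z^{|\bw|}+z^{2|\bw|}+\cdots\big)\leq S\exp\Big(\frac{1}{1-z}\sum_{\bw\in\cW}z^{|\bw|}\Big),
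\]
which is finite by \eqref{eq:W}.
\end{proof}

\end{document}
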